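# Arc length reveals all chaotic stretching in analytic planar flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in every analytic incompressible flow on the two-torus, with general time dependence, the number of valleys of the Lagrangian descriptor $M$ along a curve grows at the same exponential rate as the length of the advected curve. Valleys and minima of $M$ locate invariant manifolds and hyperbolic trajectories with exponential accuracy. In time periodic flows the valleys multiply exactly on the closure of the manifolds of saddles with transverse homoclinic points. No genericity assumption or special frame is needed.

*Introduction*.— A smooth current can draw a short line of dye into a long and tangled filament. This stirring is organized by hyperbolic trajectories and their stable and unstable manifolds, which are hard to find when the current changes aperiodically. Building on [2], Mendoza and Mancho [1] proposed to find them by plotting the arc length $M$ of particle paths. In altimetric data they observed that the sharp lines of $M$ follow the manifolds, that some of its minima mark hyperbolic trajectories, and that $M$ is smooth where particles stay together.

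These observations have been supported by heuristic arguments and benchmarks [3], and by proofs for a modified descriptor at particular saddles [4]. They have also been disputed, since the contours of $M$ can miss a manifold [5] and its values depend on the observer [6]. The underlying difficulty is that $M$ records only speed, and particles can separate while travelling at equal speeds.

This letter shows that in analytic, incompressible, two-dimensional flows such unseen separation is never exponential. We obtain a finite-time inequality between the number of valleys of $M$ and the length of material lines, and use it to determine where the valleys lie.

*The function $M$*.— For a trajectory of $\dot x=v(x,t)$, let

$$M_{a,b}=\int_a^b|v(x(t),t)|\,dt .$$

The descriptor of [1] is $M(x^*,t^*)_\tau=M_{t^*-\tau,\,t^*+\tau}$, evaluated on the trajectory through $x^*$ at time $t^*$. An arc $\sigma$ of particles at time $0$ is advected to an arc $\sigma_t$ of length $|\sigma_t|$. We regard each $M_{a,b}$ as a function of the particle on $\sigma$, so that $M(\cdot,t^*)_\tau$ is read along $\sigma_{t^*}$.

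At finite $\tau$ the function $M$ is Lipschitz, so its sharp lines need a quantitative definition. A continuous function $G$ on an arc has $n$ *$\delta$-valleys* if there are ordered points $p_0<\dots<p_{2n}$ with

$$G(p_{2i-1})\le\min\{G(p_{2i-2}),G(p_{2i})\}-\delta,\qquad i=1,\dots,n .$$

Let $n_\delta(\sigma,T)$ be the largest number of $\delta$-valleys of $M(\cdot,t^*)_\tau$ on $\sigma$, over $0\le\tau\le T$ and $t^*\in\{0,\sqrt\delta/2\}$. The second reference time only serves to exclude a cancellation between past and future. We compare this count with

$$\ell(\sigma,T)=\max_{|t|\le T}|\sigma_t| .$$

*The flows and the dynamical system*.— We take $v$ real and divergence free on $\mathbb T^2=\mathbb R^2/(2\pi\mathbb Z)^2$. We assume that $v(\cdot,t)$ extends holomorphically to $|\mathrm{Im}\,x_j|<w$, and that there it is bounded by $V$ and is $V$-Lipschitz in $t$. Any finite Fourier sum with bounded, Lipschitz coefficients and zero divergence qualifies. No recurrence in time is assumed.

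Let $K\ge1$ bound $\|Dv\|$ on $|\mathrm{Im}\,x_j|\le w/2$. Positive constants $c,C$ depend only on $w$ and $V$ unless stated otherwise. For an analytic arc, $c_\sigma$ and $C_\sigma$ depend also on the width and bound of a holomorphic extension of its parametrization.

Put $\kappa(t)=\max_{\mathbb T^2}\|Dv(\cdot,t)\|$. Between times $t_1<t_2$, the distance between two particles changes by a factor of at most $\exp\int_{t_1}^{t_2}\kappa$. For a closed time interval $J$, let $d_J$ be the greatest distance between two particles during $J$. Let $N_r(S,J)$ be the largest number of particles in $S$ that are *$r$-separated*, meaning that $d_J>r$ for each pair. Every particle of $S$ is within $r$ of a maximal separated set. Hence, if intervals $J_i$ cover $J$,

$$N_{2r}(S,J)\le\prod_iN_r(S,J_i).\tag{1}$$

*Results*.— We first show that $M$ registers all exponential stretching.

**Theorem 1.** *There is $\delta_0>0$ such that, for every analytic arc $\sigma$, every $0<\delta\le\delta_0$ and every $T\ge1$,*

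$$c_\sigma\,\delta^3\,T^{-2}e^{-\eta T}\,\ell(\sigma,T)\ \le\ 1+n_\delta(\sigma,T)\ \le\ 1+\frac{CT}{\delta}\,\ell(\sigma,T),\tag{2}$$

*where $\eta=C|\log\delta|^{-1/4}$. Consequently*

$$h_M(\sigma):=\lim_{\delta\to0}\limsup_{T\to\infty}\frac{\log(1+n_\delta(\sigma,T))}T=\limsup_{T\to\infty}\frac{\log\ell(\sigma,T)}T .$$

The choice $\delta=\exp(-T^{4/5})$ gives $\log(1+n_\delta)=\log\ell+O(T^{4/5})$. The rate $h_M$ is the same for all translating observers with bounded velocity and acceleration, although $M$ is not. The case $n_\delta=0$ gives a rigorous form of the reading of eddy cores in [1]: where $M$ develops no valleys, material lines stretch at an exponential rate of at most $\eta$.

The proof takes five lemmas. The first, a Bochner-type maximum principle, says that strain forces the speed to vary.

**Lemma 1.** *Let $P=|v(\cdot,t)|^2$. For every constant $P_0$, $\ \max|P-P_0|\ge c\,\kappa(t)^4$.*

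*Proof.* Let $\psi$ be a stream function on $\mathbb R^2$. Its Hessian is periodic and has the same norm as $Dv$. Choose a point $x$ and a unit vector $e$ maximizing $|\partial_e^2\psi(x)|$. There $D^2\psi\,e=\pm\kappa e$ and $\nabla\partial_e^2\psi=0$. Since $P=|\nabla\psi|^2$,

$$\tfrac12\partial_e^2P(x)=|D^2\psi\,e|^2+\nabla\psi\cdot\nabla\partial_e^2\psi=\kappa^2 .$$

The fourth derivatives of $P$ are bounded, so

$$P(x+se)+P(x-se)-2P(x)\ge2\kappa^2s^2-Cs^4 .$$

Take $s^2=\kappa^2/C$. ∎

**Lemma 2.** *Let $f$ be $2\pi$-periodic, holomorphic and bounded by $B$ in $|\mathrm{Im}\,z|<w$. Suppose $|f|\le\epsilon$ at $d$ points of the real circle whose mutual distances are at least $\rho$, where $0<\rho\le1$. Then*

$$\max_{\mathbb R}|f|\le Bq^d+\epsilon\,(C/\rho)^d,$$

*with $q<1$ depending only on $w$.*

*Proof.* The map $\omega=\tanh(\pi z/4w)$ sends the strip onto the unit disc and $[-\pi,\pi]$ onto some $[-\beta,\beta]$ with $\beta<1$. The given points go to points $\omega_j$ at mutual distance at least $c\rho$. The Lagrange polynomial $Q(\omega)$ interpolating $f$ at these points satisfies $\|Q\|\le d\epsilon(2/c\rho)^{d-1}$ on the disc. Dividing by a Blaschke product and using the maximum principle gives

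$$|f-Q|\le(B+\|Q\|)\prod_j\Big|\frac{\omega-\omega_j}{1-\omega_j\omega}\Big| .$$

On $[-\beta,\beta]$ each factor is at most $q=2\beta/(1+\beta^2)$. Thus $|f|\le Bq^d+2\|Q\|$ there. ∎

From now on $m\ge2$ is an integer and

$$r=c_0e^{-Km},\qquad c_0=\tfrac14\min(w,1).$$

The next lemma is the central step. During a time $m^2$, an arc could in principle produce $e^{cm^2}$ separated particles. If its particles all have nearly the same speed, it produces far fewer.

**Lemma 3.** *There is a constant $C_3$ with the following property. Let $|J|\le m^2$, and let $S$ be an arc of particles whose speeds differ by at most $\epsilon=\exp(-C_3m^3\log m)$ at each time in $J$. Then $N_{r/4}(S,J)\le e^{Cm}$.*

*Proof.* Let $E\subset S$ be $(r/4)$-separated, with $|E|\ge2$. If $\int_J\kappa\le2$, the particles of $E$ are at least $e^{-2}r/4$ apart at the start of $J$. Then $|E|\le C/r^2$, as required. Assume now that $\int_J\kappa>2$.

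From each $x\in E$, follow $S$ towards another point of $E$ until the $d_J$-distance from $x$ first equals $r/12$. Call the resulting subarc $S_x$. Different subarcs are at $d_J$-distance at least $r/12$. So at every time in $J$ they are at least $\rho=re^{-Km^2}/12$ apart.

Divide $J$ into at most $Km^2$ intervals, each with $1\le\int\kappa\le2$. In each interval select a time with $\kappa\ge m^{-2}$. The endpoints of each $S_x$ are at least $e^{-2}r/12$ apart at one of the selected times. Therefore there are a selected time $t$ and a coordinate, say $x_1$, such that

$$L\ge\frac{|E|}{2Km^2}$$

of the subarcs have, at time $t$, an $x_1$-projection of length at least $r'=r/128$.

Set $d'=\lceil C_1\log m\rceil$ and $d=\lceil C_2m\log m\rceil$, with constants chosen below. We claim that $L<4\pi d/r'$, which proves the lemma.

Suppose otherwise. Let $X$ be the set of $x_1$ whose vertical circle meets at least $d$ of these $L$ subarcs. Integrating the number of subarcs met gives $Lr'\le L|X|+2\pi d$, so $|X|\ge r'/2$. Hence $X$ contains $d'$ points at mutual distance at least $r'/4d'$.

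Let $P_0$ be the squared speed at time $t$ of one particle of $S$, and put $f=v_1^2+v_2^2-P_0$. Then $|f|\le2V\epsilon$ on $S_t$, and $|f|\le B=2V^2$ in the complex domain. Apply Lemma 2 on the $d'$ vertical circles just found, and then on every horizontal circle. This yields

$$\max_{\mathbb T^2}|f|\le Bq^{d'}+(Cd'/r')^{d'}\left[Bq^d+2V\epsilon\,(C/\rho)^d\right].\tag{3}$$

By Lemma 1 the left side is at least $cm^{-8}$. Choose $C_1$ so that $Bq^{d'}<cm^{-8}/3$. The factor before the bracket is then at most $e^{Cm\log m}$, so we can choose $C_2$ to make the second term less than $cm^{-8}/3$. Finally $(C/\rho)^d\le e^{Cm^3\log m}$, so we can choose $C_3$ to do the same for the third term. This contradicts (3). ∎

We now pass from speed to arc length. Let $\delta_m=\exp(-C_0m^3\log m)$, with $C_0$ sufficiently large.

**Lemma 4.** *Let $\delta\le\delta_m$, $\Delta=\sqrt\delta$ and $|J|=T\ge1$. Consider a family of continuous functions on an arc $S$, each with at most $n$ $\delta$-valleys and with oscillation at most $H$, where $H\ge1$. Suppose that, for each grid interval $[j\Delta,(j+1)\Delta]\subset J$, the function $M_{j\Delta,(j+1)\Delta}$ is a difference of two members up to an additive constant. Then*

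$$N_{r/2}(S,J)\le\delta^{-2}\,TH\,e^{CT/m}\,(1+n).\tag{4}$$

*Proof.* At most $2T/\Delta$ members are needed. For one member $G$, move along $S$ and cut whenever $G$ has changed by $\delta$ since the previous cut. The values at the cuts form a walk with steps $\pm\delta$. Each turn from descent to ascent gives a $\delta$-valley, so there are at most $2n+2$ monotone runs. Each run has at most $H/\delta$ steps.

Making these cuts for all members divides $S$ into at most $5(1+n)TH\delta^{-3/2}$ pieces. On each piece every member oscillates by at most $2\delta$, so each $M_{j\Delta,(j+1)\Delta}$ oscillates by at most $4\delta$.

Particle accelerations are bounded by $V+KV$. The speed at any time of $J$ therefore differs by at most $C\Delta$ from $M_{j\Delta,(j+1)\Delta}/\Delta$, for the nearest grid interval in $J$. On one piece the speeds thus differ by at most $4\delta/\Delta+C\Delta\le C\sqrt\delta$.

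For large $C_0$, Lemma 3 applies to each piece on each of $\lceil T/m^2\rceil$ intervals covering $J$. By (1), each piece has $N_{r/2}\le e^{Cm+CT/m}$. Sum over the pieces and use $5e^{Cm}\le\delta^{-1/2}$. ∎

The last lemma is Yomdin's reparametrization argument [7] for curves. We give the proof because we need it for time dependent flows and with an explicit error.

**Lemma 5.** *For an analytic arc $\sigma$ and $0\le t\le T$,*

$$|\sigma_t|\le C_\sigma\,e^{Km}\,m^{CT/m}\,N_r(\sigma,[0,T]).\tag{5}$$

*Proof.* Call an arc *small* if its lift to $\mathbb R^2$ has a parametrization $\phi$ on $[-1,1]$ that extends holomorphically to $|z|\le2$ with $|\phi-\phi(0)|\le r$. A small arc has length at most $2r$, and $\sigma$ is a union of at most $C_\sigma/r$ small arcs.

Advect a small arc for time $m$. By Gronwall's inequality the complex trajectories stay in the half strip, and the image parametrization $\zeta$ satisfies $|\zeta-\zeta(0)|\le c_0$ on $|z|\le2$. Its Taylor polynomial $p$ of some degree $k$, with $2\le k\le Cm$, approximates it within $r$ on $|z|\le3/2$.

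Consider the part of the image within distance $r$ of a given point $x$. Only one lift of $x$ can be involved. The corresponding parameters lie in $\{s\in[-1,1]:|p(s)-x|\le2r\}$, a union of at most $2k+2$ intervals. For each such interval $I$, Bernstein's ellipse inequality gives $|p-x|\le Cr$ on the complex $|I|/k^2$-neighbourhood of $I$. Hence $|\zeta-x|\le Cr$ there too. By Cauchy's estimate, dividing $I$ into $Ck^2$ equal parts gives small arcs. The part near $x$ is therefore covered by $Cm^3$ small arcs.

Repeat this at times $m,2m,\dots$ along a fixed trajectory. The particles of $\sigma$ that stay within $r$ of it are covered, at time $m\lfloor t/m\rfloor$, by at most $(C_\sigma/r)(Cm^3)^{T/m}$ small arcs. At time $t$ each has length at most $2re^{Km}$. Summing over a maximal separated set gives (5). ∎

*Proof of Theorem 1.* The speed is $K$-Lipschitz in space, so the total variation of $M_{a,b}$ on $\sigma$ is at most $K\int_a^b|\sigma_t|\,dt$. For the windows in question this is at most $CT\ell$. Each valley contributes at least $2\delta$, which gives the upper bound.

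For the lower bound, set $\delta_0=\delta_2$ and take the largest $m$ with $\delta\le\delta_m$. Then $(\log m)/m\le C|\log\delta|^{-1/4}$. The functions

$$G_j=M_{-j\Delta,\,j\Delta},\qquad G_j'=M_{-j\Delta,\,(j+1)\Delta}$$

are descriptors with $t^*=0$ and $t^*=\Delta/2$ respectively. They satisfy

$$G_j'-G_j=M_{j\Delta,(j+1)\Delta},\qquad G_{j+1}-G_j'=M_{-(j+1)\Delta,-j\Delta}.$$

Lemma 4 therefore applies on $[-T,T]$, with $H=CT$ and $n=n_\delta(\sigma,T)$. Combine it with Lemma 5 in both directions of time, and use $e^{Km}\le1/\delta$. This gives (2). ∎

With the family $M_{0,j\Delta}$, the same proof compares the forward descriptor with forward stretching, and no second reference time is needed.

We turn to the position of the valleys. A trajectory $\gamma$ is *hyperbolic* if its linearization has an exponential dichotomy on $\mathbb R$. Let $\Lambda(b)$ be the linearized expansion of its unstable direction between times $0$ and $b$.

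We say that $\gamma$ *stretches forward* if there are $c,h_0>0$ such that, for all $t$ and all $T\ge0$, its local unstable manifold at time $t$ is advected to a curve of length at least $ce^{h_0T}$ at time $t+T$. Backward stretching is defined with the stable manifold. These conditions put no restriction on the speed of $\gamma$. In a time periodic flow, every periodic saddle with a transverse homoclinic point satisfies both.

We call $\gamma$ *slow* if $\sup|\dot\gamma|\le U_0$, where $U_0>0$ is given in the proof. This case includes saddles at rest. In the next theorem constants may depend on $\gamma$ and $\sigma$.

**Theorem 2.** *Let $\gamma$ be hyperbolic, and let a smooth arc $\sigma$ cross its global stable manifold at time $0$ transversally at $z$.*

*(a) Suppose that $\gamma$ is slow or stretches forward. There are $\delta,T_0>0$ and a set $B^+$ meeting every closed time interval of length $T_0$, all independent of $\sigma$, with the following property. For every large $b\in B^+$, the function $M_{0,b}$ has a $\delta$-valley on $\sigma$ within $C/\Lambda(b)$ of $z$.*

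*(b) Suppose that $\gamma$ stretches forward. For every large $\theta$ there are $\tau\in[\theta,\theta+C\log\theta]$ and $t^*\in\{0,\sqrt\delta/2\}$ such that the full descriptor $M(\cdot,t^*)_\tau$ has a $\delta$-valley on $\sigma$ within $C/\Lambda(\theta)$ of $z$.*

*Time reversal gives the same statements for the unstable manifold, with a set $B^-$. For slow $\gamma$ one may take $B^\pm=\mathbb R$.*

*(c) Suppose that $\gamma$ is slow or stretches in both directions. There is $\lambda>0$ such that, whenever $t^*\pm\tau\in B^\pm$ and $\tau$ is large, $M(\cdot,t^*)_\tau$ has a local minimum within $Ce^{-\lambda\tau}$ of $\gamma(t^*)$.*

*Proof.* We use the standard local form near a hyperbolic trajectory [8–10]. The local manifolds are graphs of uniform size. They are uniformly analytic, because the contraction that constructs them also acts on complex initial data. Straightening them gives coordinates in which

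$$\dot u=\alpha_u(u,s,t)\,u,\qquad\dot s=-\alpha_s(u,s,t)\,s,\qquad|u|,|s|\le u_0,$$

with $\alpha_u,\alpha_s$ uniformly Lipschitz in $(u,s)$. A bounded rescaling replaces their values at the origin by long running averages. For small $u_0$ we may thus assume $\alpha_u,\alpha_s\ge\lambda>0$ in this box. Also for small $u_0$, any two solutions in the box satisfy

$$\frac d{dt}|s-\tilde s|\le C|u-\tilde u|,\qquad-\frac d{dt}|u-\tilde u|\le C|s-\tilde s|.\tag{6}$$

Fix a time $\theta$. For $|\xi|\le u_0$, let $y_\xi$ be the trajectory on the unstable manifold with $u(\theta)=\xi$. For $b\ge\theta$ define

$$F_b(\xi)=\int_{-\infty}^b\big(|\dot y_\xi|-|\dot\gamma|\big)\,dt .$$

The integrand is $O(e^{-\lambda(\theta-t)})$ for $t\le\theta$, so $|F_b|\le C(1+b-\theta)$.

We first show that $F_b$ is the profile of $M_{0,b}$ across the stable manifold. At some time $t_0$ the particle $z$ is inside the box, on the axis $u=0$, and near it $\sigma_{t_0}$ is a Lipschitz graph over $u$. Particles leave the box only through $|u|=u_0$. For large $\theta$ there is therefore a subarc $\sigma'\ni z$ that stays in the box during $[t_0,\theta]$, along which $\xi=u(\theta)$ runs continuously from $-u_0$ to $u_0$. On it

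$$|u(t)|\le u_0e^{-\lambda(\theta-t)},\qquad|s(t)|\le u_0e^{-\lambda(t-t_0)} .$$

Thus $\int\alpha_u\,dt$ differs by $O(1)$ from its value on $\gamma$, and each half of $\sigma'$ has length comparable to $1/\Lambda(\theta)$.

By (6), a particle $x\in\sigma'$ stays within $Ce^{-\lambda\theta/2}$ of $z$ during $[0,\theta/2]$. It stays within the same distance of $y_\xi$ during $[\theta/2,\theta]$, and so does $z$ of $\gamma$. Up to time $\theta+T$ these errors grow by a factor of at most $e^{KT}$. Integrating the speeds gives

$$M_{0,b}(x)-M_{0,b}(z)=F_b(\xi(x))+O\big(\theta\,e^{KT-\lambda\theta/2}\big),\qquad\theta\le b\le\theta+T.\tag{7}$$

The first points of $\sigma'$ at which $\xi$ takes prescribed values occur in the order of those values. So for fixed $T$ and large $\theta$, a $2\delta$-valley of $F_b$ gives a $\delta$-valley of $M_{0,b}$ on $\sigma'$.

(a) Suppose that $\gamma$ stretches forward. Fix $m$ so large that the factors $e^{CT/m}$ in (4) and $m^{CT/m}$ in (5) are at most $e^{h_0T/4}$, and set $\delta=\delta_m/2$. Let $W$ be the arc of particles $y_\xi$, and let $J=[\theta,\theta+T]$. Lemma 5 gives, uniformly in $\theta$,

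$$N_r(W,J)\ge c\,e^{3h_0T/4}.\tag{8}$$

Apply Lemma 4 with depth $2\delta$ to the family $\{F_b:b\in J\}$, taking $H=CT$. If no member had a $2\delta$-valley, we would get $N_r(W,J)\le CT^2e^{h_0T/4}$. This contradicts (8) for some $T=T_0$ independent of $\theta$. So each $\theta$ has a time $b\in[\theta,\theta+T_0]$ at which $F_b$ has a $2\delta$-valley. These times form $B^+$, and (7) proves the claim.

For the slow case take $b=\theta$ and $y=y_{\pm u_0}$. Let $\rho_0>0$ be a uniform lower bound for $|y(b)-\gamma(b)|$. Choose $T_1$, independently of $b$, so that $\int_{-\infty}^{b-T_1}|\dot y-\dot\gamma|\le\rho_0/4$. The integral over $[b-T_1,b]$ is then at least $3\rho_0/4$. On this last interval use

$$|\dot y|-|\dot\gamma|\ge|\dot y-\dot\gamma|-2|\dot\gamma|,$$

and before it use $|\dot y|-|\dot\gamma|\ge-|\dot y-\dot\gamma|$. With $U_0=\rho_0/(8T_1)$ we obtain $F_b(\pm u_0)\ge\rho_0/4$, whereas $F_b(0)=0$. This is a valley for every $b$.

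(b) Take $T=(4/h_0)\log\theta$. The distance $Ce^{KT-\lambda\theta/2}$ between a particle of $\sigma'$ and its partner $y_\xi$ tends to zero. Hence (8) gives $N_{r/2}(\sigma',J)\ge c\theta^3$. Apply Lemma 4 on $\sigma'$ to the pairs $G_j,G_j'$ with $[j\Delta,(j+1)\Delta]\subset J$, taking $H=C\theta$. It gives $1+n\ge c\theta/\log\theta$, so $n\ge1$ for large $\theta$.

(c) Put $b=t^*+\tau$ and $a=t^*-\tau$. Let $\theta_+\in[b-T_0,b]$ and $\theta_-\in[a,a+T_0]$ be the associated times, and let $\tilde F_a$ be the backward profile. Consider the particles that stay in the box during $[\theta_-,\theta_+]$, and write $\xi=u(\theta_+)$, $\zeta=s(\theta_-)$. At time $t^*$ they all lie within $Ce^{-\lambda\tau}$ of $\gamma$.

Every pair $(\xi,\zeta)\in[-u_0,u_0]^2$ occurs. Indeed, Shilnikov's boundary value map [10],

$$(u,s)\mapsto\Big(\xi\,e^{-\int_t^{\theta_+}\alpha_u},\ \zeta\,e^{-\int_{\theta_-}^t\alpha_s}\Big),$$

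contracts continuous paths in the box by a factor $Cu_0/\lambda<1$. Using (6) as before,

$$M(x,t^*)_\tau-M(\gamma(t^*),t^*)_\tau=F_b(\xi)+\tilde F_a(\zeta)+O(\tau e^{-\lambda\tau}).\tag{9}$$

Choose closed intervals $I$ and $\tilde I$ on which the minima of $F_b$ and $\tilde F_a$ lie at least $2\delta$ below both end values. Minimize $M$ over the compact set of these particles with $(\xi,\zeta)\in I\times\tilde I$. By (9), for large $\tau$ a minimizer has $(\xi,\zeta)$ in the open rectangle. Its trajectory then stays in the open box. It is thus an interior point of the compact set, and so a local minimum of $M$. ∎

The accuracy in (a) cannot be improved by any method that uses only the velocity up to time $b$. To see this, take $\theta=b$ and a small fixed $\xi\neq0$. Let $\tilde\gamma$ equal $y_\xi$ until time $b$ and $\gamma$ after time $b+1$, with a smooth interpolation between. The incompressible field

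$$\tilde v(x,t)=v(x,t)+\dot{\tilde\gamma}(t)-v(\tilde\gamma(t),t)$$

agrees with $v$ up to time $b$. By the roughness of dichotomies [8], $\tilde\gamma$ is a hyperbolic trajectory of $\tilde v$, and it is the continuation of $\gamma$. Its stable manifold passes through $y_\xi(0)$, which is at distance at least $c/\Lambda(b)$ from the local stable manifold of $\gamma$.

For time periodic flows there is also a converse. Define the *singular set* $\Sigma$ of $M$ as the set of points every neighbourhood of which contains a straight segment $\sigma$ with $h_M(\sigma)>0$.

**Theorem 3.** *Let $v$ have period $1$ in time, with period map $f$. Let $\mathcal H$ be the set of hyperbolic periodic orbits of $f$ that have a transverse homoclinic point. Then*

$$\Sigma=\overline{\bigcup_{O\in\mathcal H}\big(W^s(O)\cup W^u(O)\big)},\qquad\sup_\sigma h_M(\sigma)=h_{\rm top}(f).$$

We use three published facts about smooth surface diffeomorphisms.

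1. Let $E_n$ be sets separated at a fixed scale during $n$ iterates. Some limit of the measures $(n|E_n|)^{-1}\sum_{x\in E_n}\sum_{k<n}\delta_{f^kx}$ is invariant and has entropy at least $\limsup n^{-1}\log|E_n|$ (Misiurewicz; see [9], Lemma 4.5.2).
2. An ergodic measure of positive entropy is atomless and, by Ruelle's inequality, hyperbolic. It gives positive mass to arbitrarily small open discs $Q$ bounded by two compact arcs of $W^s(O)$ and two of $W^u(O)$, for some $O\in\mathcal H$ ([11], Proposition 2.19).
3. If $h_{\rm top}(f)>0$, it is the supremum of the entropies of horseshoes (Katok; see [9], Supplement S.5).

*Proof.* Each $O\in\mathcal H$ lies in a horseshoe. By the inclination lemma, a segment transversal to $W^s(O)$ has an iterate that crosses a Markov rectangle of that horseshoe. Its length therefore grows at a rate at least the entropy of the horseshoe. Theorem 1 gives $W^s(O)\subset\Sigma$, and time reversal gives $W^u(O)\subset\Sigma$. Since $\Sigma$ is closed, one inclusion follows.

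The same argument and fact 3 give $\sup h_M\ge h_{\rm top}(f)$. The reverse inequality follows from Theorem 1 and (5), applied in each direction of time with $m\to\infty$.

Now let $x\in\Sigma$, and let $D$ be a small closed disc centred at $x$. By Theorem 1, $D$ contains a segment whose length grows exponentially along a sequence of times, say positive ones. By (5) with $m$ large, $D$ contains separated sets whose size has positive upper growth rate. At the scale $re^{-K}$ they are also separated at integer times.

Fact 1 gives a limit measure $\mu$ of positive entropy. It has an ergodic component of positive entropy carried by $\operatorname{supp}\mu$. Fact 2 then gives a disc $Q$ that meets $\operatorname{supp}\mu$ and has smaller area than $D$. Since $\mu(Q)>0$, the construction of $\mu$ shows that $f^kD$ meets $Q$ for infinitely many $k>0$.

Area is preserved, so the connected set $f^kD$ is not contained in $Q$ and must meet $\partial Q$. If it ever meets a stable side, then $D$ meets $W^s(O)$. Otherwise $D$ meets infinitely many backward images of the unstable sides. These images converge to $O$, so the closed set $D$ contains a point of $O$. In both cases $D$ meets $W^s(O)$. For negative times the argument gives $W^u(O)$ instead. As $D$ is arbitrarily small, the other inclusion follows. ∎

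Three examples show why the statements take this form. First, $M$ can fail completely at particular values of $\tau$. Let $\chi\ge0$ be smooth and $1$-periodic, with mean one, and vanish near the integers. On four consecutive unit time intervals take

$$v=A\chi(t)\,(\sin x_2+1,\,0),\quad A\chi(t)\,(\sin x_2-1,\,0),\quad A\chi(t)\,(0,\,\sin x_1+1),\quad A\chi(t)\,(0,\,\sin x_1-1),$$

and repeat periodically. This is the alternating sine flow seen by an oscillating observer, and it has horseshoes for large $A$. In the first two intervals each particle travels $A(1+\sin x_2)+A(1-\sin x_2)=2A$, and likewise in the next two. Hence $M(\cdot,0)_\tau\equiv2A\tau$ for every even integer $\tau$. The maximum over $\tau$ in Theorem 1 and the sets $B^\pm$ in Theorem 2 are therefore necessary.

Second, a saddle that is neither slow nor stretching can lack the valley of Theorem 2. The example imitates potential flow past a cylinder. Put

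$$g=\cos x_1+\cos x_2-1,\qquad\psi=-\frac{2g\,\partial_2g}{|\nabla g|^2+g^2},$$

and take $v=(1+\partial_2\psi,-\partial_1\psi)$, evaluated at $(x_1-t,x_2)$. The trajectory $(\pi/2+t,0)$ is hyperbolic, and its unstable manifold lies in the translating curve $g=0$. On this curve $\nabla\psi=-2\nu_2\nu$, where $\nu$ is the unit normal. So $|v|=|e_2-2\nu_2\nu|=1$ there, and $F_b\equiv0$. By (7), the oscillation of $M_{0,b}$ within $C/\Lambda(b)$ of $z$ tends to zero for every fixed $C$.

Third, two dimensions are essential. For any of our flows and a large constant $U$, the field $(v_1,v_2,\sqrt{U^2-|v|^2})$ on $\mathbb T^3$ is analytic and incompressible. It retains all the stretching of $v$, yet $M\equiv2U\tau$.

The closest earlier rigorous work is that of Lopesino *et al.* [4]. It treats a componentwise descriptor at four types of saddle at rest, and handles the nonlinear ones through changes of coordinates. The present results concern the original $M$ in physical coordinates, moving hyperbolic trajectories and global manifolds, and they include a converse. They do not conflict with [5], which concerns the limiting shape of contours, or with [6], which concerns the observer dependence of the field itself.

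Differences of $M$ between neighbouring orbits have been linked to Lyapunov growth by linearization and numerical tests [12,13], and fluctuations of $M/\tau$ have been analysed under correlation assumptions [14]. The lower bound in (2) supplies something these approaches do not: a proof that the speed cannot conceal the stretching. The relation between line growth and topological entropy is due to Yomdin [7] and Newhouse [15]. Counting features of a given depth to recover entropy parallels the barcode entropy of Çineli, Ginzburg and Gürel [16], which uses the Hamiltonian action and Floer homology.

In conclusion, for analytic incompressible flows on the torus, the valleys of $M$ measure the exponential stretching of every analytic material line, whatever the time dependence. They locate the manifolds of slow or stretching hyperbolic trajectories, and in periodic flows they recover the whole homoclinic web and the topological entropy. We do not claim that the error $O(T^{4/5})$ is sharp. The proof uses analyticity, so it applies to Fourier representations of velocity data but not directly to the bicubic interpolant of [1].
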